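# Optimal certificates for folded concave penalized nonconvex learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A global solver for SCAD- or MCP-penalized learning must return a solution together with a lower bound proving that it is nearly optimal. We determine how large a lower bound can be proved efficiently, for Gaussian designs with $n/d\to\delta$ and general separable losses and penalties. The answer is a constant $V$ given by a scalar variational problem. A semidefinite branch-and-bound tree with a bounded number of nodes certifies $(V-\varepsilon)d$. For continuous penalties, trees of this kind need $e^{\Omega(d)}$ leaves to certify $(V+\varepsilon)d$. Under a hardness conjecture for Gaussian single-index models, no polynomial-time algorithm of any kind certifies $(V+\varepsilon)d$. For least squares with $\delta\ge1$, this gives an exact criterion for when the optimality gap can be closed. For quantile regression and support vector machines, it shows that a linear programming bound is already optimal.

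*Key words:* branch-and-bound, certification, folded concave penalties, global optimization, MCP, quiet planting, SCAD.

## 1. Introduction

The SCAD penalty [Fan and Li (2001)] and the MCP [Zhang (2010)] remove the bias of the LASSO at the price of nonconvexity. Their global minimizers have strong statistical guarantees [Zhang and Zhang (2012)]. Efficient methods find local solutions, which are accurate under further conditions [Fan, Xue and Zou (2014), Loh and Wainwright (2015)] but come with no proof of global optimality.

Liu, Yao and Li (2016) obtained such proofs from a mixed integer reformulation solved by branch-and-bound. Their complexity bound is exponential in the dimension, and their solver was much slower than local methods. Bertsimas, King and Mazumder (2016) and Hazimeh, Mazumder and Saab (2022) developed related solvers for best subset selection, and Dong, Chen and Linderoth (2015) gave semidefinite relaxations. The worst case is strongly NP-hard [Chen et al. (2017)]. These results leave open how much of the optimality gap can be closed efficiently on data drawn from a statistical model.

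We answer this question for Gaussian designs whose sample size is proportional to the dimension. Our contributions are as follows.

(a) We give a formula for a constant $V$ and a polynomial-time algorithm that certifies the lower bound $(V-\varepsilon)d$.

(b) We prove unconditionally that semidefinite branch-and-bound needs exponentially many leaves to certify $(V+\varepsilon)d$.

(c) We extend this barrier to all polynomial-time algorithms, assuming that certain single-index models cannot be detected from linearly many samples.

The closest earlier result is due to Bandeira, Kunisky and Wein (2020). They showed, conditionally, that the top eigenvalue is the best certificate for the Sherrington–Kirkpatrick model and other constrained PCA problems. Their method is to plant a good solution undetectably, and (c) follows that strategy. Their problems have no signal, loss or penalty. In ours the best bound is not an eigenvalue, and the planted solution must agree, coordinate by coordinate, with a mean that depends on the data.

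Ghosh et al. (2020) proved sum-of-squares lower bounds for the Sherrington–Kirkpatrick model. Chen and d'Orsi (2022) gave evidence that spreadness of a Gaussian design is hard to certify, an obstruction that reappears in Corollary 4.3. Our branching rule is in the spirit of global correlation rounding [Barak, Raghavendra and Steurer (2011)]. We also use Gordon's inequality and the conditioning technique of Bolthausen (2014) and Bayati and Montanari (2011).

Section 2 gives the setting and the formula. Section 3 contains the main theorems, and Section 4 applies them to specific losses. Section 5 concludes, and Section 6 contains the longer proofs.

## 2. Setting, examples and the variational formula

We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the $L^2$ norm of a random variable. "With high probability" (w.h.p.) means with probability tending to one. Unless stated otherwise, constants $C$ depend only on the model.

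The rows $x_1,\dots,x_n$ of $X$ are independent $N(0,I_d/d)$ vectors, and $n/d\to\delta\in(0,\infty)$. Let $b$ have independent entries distributed as $B^*$, where $0<r^2=\mathbb E B^{*2}<\infty$. The true coefficient vector is $\beta^*=r\sqrt d\,b/|b|$. The responses are $y_t=\chi(x_t^\top\beta^*,\xi_t)$ for a fixed function $\chi$ and i.i.d. noise $\xi_t$, with $\mathbb Ey_t^2<\infty$. We study

$$
\inf_{\beta\in K^d}\ \mathcal L(\beta),\qquad \mathcal L(\beta)=\sum_{t=1}^n\rho(x_t^\top\beta,y_t)+\sum_{i=1}^dp(\beta_i),\qquad K=[-R,R]. \tag{2.1}
$$

The penalty $p\ge0$ is bounded and Borel. The loss $\rho\ge0$ satisfies

$$
|\rho(v)-\rho(v')|\le C(1+|v|+|v'|)\,|v-v'|,\qquad v,v'\in\mathbb R^2. \tag{2.2}
$$

Neither function need be convex.

### 2.1. Examples

The squared, absolute, quantile and hinge losses satisfy (2.2). The penalty may be SCAD, MCP or $\ell_0$. Take standardized covariates, coefficients of order $d^{-1/2}$ and tuning parameter $\lambda/\sqrt d$. The program of Liu, Yao and Li (2016), with the box constraint they suggest, then becomes (2.1) with $p=\delta P_\lambda$, up to $o(d)$.

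### 2.2. The constant $V$

Let $G$ and $Z$ be standard normal. Let $S$ be independent of $G$ and contain $B^*$. Let $\hat S$ be independent of $Z$ and contain a copy $(Y^*,y)$ of $(x_t^\top\beta^*,y_t)$. Both $S$ and $\hat S$ may contain additional randomness.

A *profile* is a pair of random probability laws, $\mu=\mu(G,S)$ on $K$ and $\nu=\nu(Z,\hat S)$ on $\mathbb R$. They describe one coefficient and one fitted value. Let $m,s$ be the mean and standard deviation of $\mu$, and $\hat m,\hat s$ those of $\nu$. Put

$$
\alpha=\frac{\mathbb E[mB^*]}{r^2},\qquad u=m-\alpha B^*,\qquad f=\hat m-\alpha Y^*-\|u\|Z,\qquad \ell=\mathbb E[Gm].
$$

The profile is *feasible* if

$$
\sqrt\delta\,\|f\|\le\ell,\qquad \sqrt\delta\,\big\|\hat s-\|s\|\big\|\le\mathbb Es. \tag{2.3}
$$

Its *cost* is $\delta\,\mathbb E\!\int\rho(z,y)\,\nu(dz)+\mathbb E\!\int p\,d\mu$.

Define $V$ as the infimum of the cost over feasible profiles. Define $V_0\ge V$ as the same infimum over profiles consisting of point masses. The value $V_0$ is Gordon's lower bound for (2.1). The second constraint in (2.3) limits the fluctuations that a relaxation can exploit.

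## 3. Certified global optimization

A *certifier* is an algorithm whose output is at most $\inf\mathcal L$ on every input. It *certifies* $v$ if its output is at least $vd$ w.h.p. Algorithms may use real arithmetic and may sample from finitely many fixed distributions.

### 3.1. Branch-and-bound with a bounded number of nodes

A *relaxed point* consists of a vector $m\in\mathbb R^d$, a matrix $W\succeq0$, and two families of laws:

- laws $\mu_i$ on $K$ with mean $m_i$ and variance $W_{ii}$;
- laws $\nu_t$ on $\mathbb R$ with mean $x_t^\top m$ and variance $x_t^\top Wx_t$.

Its objective is
$$
\mathcal J=\sum_t\int\rho(z,y_t)\,\nu_t(dz)+\sum_i\int p\,d\mu_i .
$$
In terms of $m$, $\Xi=W+mm^\top$ and the laws, the constraints are convex and $\mathcal J$ is linear. Each $\beta\in K^d$ gives a relaxed point with $W=0$ and $\mathcal J=\mathcal L(\beta)$.

A *cell of order $h$* is a set $\{\beta\in A_1\times\dots\times A_d:U\beta\in\mathcal P\}$. Here the $A_i\subseteq K$ are intervals, $U$ has at most $h$ rows and $\mathcal P$ is convex. The *bound* of the cell is the infimum of $\mathcal J$ over relaxed points such that each $\mu_i$ is supported on $A_i$, and $(Um,UWU^\top)$ are the mean and covariance of some law on $\mathcal P$.

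Thus a cell records arbitrary branching on coordinates and branching on $h$ further linear forms. Its bound uses every quadratic inequality in those forms that holds on $\mathcal P$.

**Proposition 3.1.** *For every $\varepsilon>0$ there is $\gamma\in(0,1)$ such that, w.h.p., every relaxed point with $\|W\|_{\rm op}\le\gamma d$ has $\mathcal J\ge(V-\varepsilon)d$. Also $\inf\mathcal L\ge(V_0-\varepsilon)d$ w.h.p.*

The proof is in Section 6.1.

**Theorem 3.2.** *For every $\varepsilon>0$ there is a constant $h$ such that, w.h.p., $K^d$ is covered by at most $h$ cells of order $h$ whose bounds are all at least $(V-\varepsilon)d$. Moreover, a polynomial-time certifier certifies $V-\varepsilon$.*

*Proof.* Take $\gamma$ from Proposition 3.1 with $\varepsilon/3$. Let $\mathcal R(m,\Xi)=|m|^2+\|\Xi\|_F^2/d$. This is at most $(R^2+R^4)d$ at every relaxed point. Put $\eta=\varepsilon/(3R^2+3R^4)$.

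At each node, minimize $\mathcal J+\eta\mathcal R$ to additive accuracy $1$, subject to the constraints inherited from the ancestors. Make the node a leaf if it is infeasible, if its value exceeds $(V+1)d$, or if the solution has $\|W\|_{\rm op}\le\gamma d$.

Otherwise let $v$ be a unit top eigenvector of $W$. Cover $K^d$ by the slabs $|v^\top\beta-c|\le\sqrt{\gamma d}/2$, where $c\in\sqrt{\gamma d}\,\mathbb Z$ and $|c|\le(R+1)\sqrt d$. The child for $c$ adds the constraint
$$
v^\top\Xi v-2c\,v^\top m+c^2\le\gamma d/4 .
$$

At the parent's solution, the left side exceeds $\gamma d$. The difference $(\Delta m,\Delta\Xi)$ between that solution and any point of the child therefore satisfies
$$
\tfrac34\gamma d\le\|\Delta\Xi\|_F+2|c||\Delta m|\le(2R+3)\sqrt{d\,\mathcal R(\Delta m,\Delta\Xi)} .
$$
Evaluating the objective at the midpoint shows that the child's optimum exceeds the parent's by at least $\frac\eta2\mathcal R(\Delta m,\Delta\Xi)-1$. For large $d$ this is a fixed positive multiple of $d$. All values are nonnegative, so the depth is bounded. The number of children of a node is bounded as well.

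Subtracting $\varepsilon d/3$ from the optimum at a leaf gives a lower bound on the bound of its cell. By Proposition 3.1, w.h.p. all these numbers are at least $(V-2\varepsilon/3)d-1$.

It remains to make the programs finite. Output $0$ unless $\|X\|_{\rm op}\le C$ and $|y|^2\le Cd$. Restrict the $\mu_i$ to a fixed finite set onto which $K$ can be rounded with changes of at most $\eta'$ in both $z$ and $p(z)$. Restrict the $\nu_t$ to a grid of mesh $1/d$ in $[-C\sqrt d,C\sqrt d]$, allowing an excess of $d^{-2}$ in their variances. By (2.2), subtracting $C\eta'd+o(d)$ restores validity, and we take $\eta'$ small. Each node is now a semidefinite program of polynomial size. ∎

### 3.2. Complexity of certifying more

**Theorem 3.3.** *Let $p$ be continuous. For every $\varepsilon>0$ there is $c>0$ such that the following holds w.h.p. Every cover of $K^d$ by at most $e^{cd}$ cells of order at most $cd$ contains a cell whose bound is at most $(V+\varepsilon)d$.*

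The cover may depend on the data in any way. For general algorithms we need an assumption.

**Hypothesis H.** Let $\pi_0,\dots,\pi_J$ be smooth positive functions on $\mathbb R$ that sum to one and satisfy $\mathbb E[G\pi_j(G)]=\mathbb E[(G^2-1)\pi_j(G)]=0$ for all $j$. Draw $a$ uniformly from the unit sphere of $\mathbb R^k$. Draw $O(k)$ independent pairs $(w,\tau)$ with $w\sim N(0,I_k)$ and $\mathbb P(\tau=j\mid w)=\pi_j(a^\top w)$. Then no polynomial-time test distinguishes these pairs, with both error probabilities tending to zero, from pairs with the same marginals in which $w$ and $\tau$ are independent.

These are single-index models of generative exponent at least three. Damian et al. (2024) proved that statistical query and low-degree methods need about $k^{3/2}$ samples for them. Hypothesis H asserts hardness only at linear sample size. It remains a conjecture: low-degree bounds do not imply hardness for all distributions [Mao (2026)].

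**Theorem 3.4.** *Under Hypothesis H, no polynomial-time certifier certifies $V+\varepsilon$, for any $\varepsilon>0$.*

## 4. Consequences for specific losses

### 4.1. Least squares

Let $\rho(z,y)=(y-z)^2/2$ and $y=Y^*+\sigma\xi$, where $\sigma>0$ and $\xi$ is centered with unit variance. Put $\omega^2=\sigma^2+\|m-B^*\|^2$, so that $\omega=\big\|y-\alpha Y^*-\|u\|Z\big\|$. Minimizing over $\nu$ in (2.3) gives

$$
V=\inf_\mu\Big\{\tfrac12\big(\sqrt\delta\,\omega-\mathbb E[Gm]\big)_+^2+\tfrac12\big(\sqrt\delta\,\|s\|-\mathbb Es\big)_+^2+\mathbb E\!\int p\,d\mu\Big\}. \tag{4.1}
$$

The same formula over point masses gives $V_0$.

**Corollary 4.1.** *Let $\delta\ge1$. If $V=V_0$, then $d^{-1}\inf\mathcal L\to V$ in probability, so the optimal value is certified to within $\varepsilon d$ in polynomial time. If $V<V_0$, then under Hypothesis H no polynomial-time certifier comes within $cd$ of the optimum w.h.p., for any $c<V_0-V$.*

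The proof is in Section 6.6. With more variables than observations, certification can lose almost the whole objective.

**Corollary 4.2.** *Let $\delta<1$ and let $p$ be a SCAD or MCP penalty. There are $c,C>0$, independent of $R$, such that $V_0\ge c$ and $V\le C/R$ for all large $R$.*

*Proof.* Choose $\kappa$ with $\kappa^2>\delta(\sigma^2+\kappa^2)$, and let $m$ be $B^*+\kappa G$ clipped to $[-R_0,R_0]$. For large $R_0$, the first term of (4.1) vanishes. For $R\ge2R_0$, let $\mu$ be the law on $\{-R,0,R\}$ with mean $m$ and variance $R_0R$. The second term vanishes because $s$ is constant. The mass away from zero is at most $2R_0/R$, so $V\le C/R$.

For point masses, use $p(z)\ge p(1)\min(|z|,1)$ and
$$
\mathbb E[Gm]\le\|m\mathbf 1_{|m|\le1}\|+(r+\omega)\|G\mathbf 1_{|m|>1}\| .
$$
If $\mathbb Ep(m)$ is below a small constant, the right side is at most $\sqrt\delta\,\omega/2$. The first term of (4.1) is then at least $\delta\sigma^2/8$. ∎

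### 4.2. Quantile regression and support vector machines

**Corollary 4.3.** *Let $\rho(\cdot,y)$ be convex and Lipschitz, uniformly over the possible responses, and let $p$ be a SCAD or MCP penalty. For every $\delta$,*
$$
\frac1d\min_{\beta\in K^d}\Big\{\sum_t\rho(x_t^\top\beta,y_t)+\frac{p(R)}R\sum_i|\beta_i|\Big\}\to V\quad\text{in probability.}
$$

For the absolute, quantile and hinge losses this is a linear program. Under Hypothesis H, no polynomial-time certifier improves on it by a constant multiple of $d$.

*Proof.* Let $V_0'$ be the constant $V_0$ for the penalty $p(R)|z|/R$, which is at most $p(z)$ on $K$. Take a feasible point-mass profile $(m,\hat m)$ for this penalty. Let $\mu$ put mass $|m|/R$ at $R\operatorname{sign}(m)$ and the rest at zero. Let $\nu$ be the law of $\hat m+\|s\|\zeta$, where $\zeta=\pm D$ with probability $1/(2D^2)$ each and $\zeta=0$ otherwise.

Then $\hat s=\|s\|$, so the new profile is feasible. Its cost under $p$ exceeds the original cost by $O(1/D)$. Hence $V\le V_0'$, and Proposition 3.1 gives the lower limit. By Jensen's inequality, the displayed minimum is at most the bound of the cell $K^d$. Theorem 3.3 then gives the upper limit. ∎

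## 5. Conclusion

For Gaussian designs in the proportional regime, a bounded amount of branching reaches the value $V$. Any further fixed improvement requires exponentially many leaves in the class of trees studied here and, under Hypothesis H, superpolynomial time in general.

These results concern proofs of optimality up to an additive error $\varepsilon d$. A local method may still find the optimum in cases where it cannot be certified. Correlated designs and the regime $n=o(d)$ are not covered.

## 6. Proofs

### 6.1. Proof of Proposition 3.1

We use Gordon's min–max inequality in the following form [Gordon (1985); see Thrampoulidis, Oymak and Hassibi (2015)]. Let $g\in\mathbb R^n$ and $h\in\mathbb R^d$ be independent standard Gaussian vectors. For every deterministic set $\mathcal A$ of triples $(v,w,c)$,

$$
\mathbb P\big(\exists(v,w,c)\in\mathcal A:|Xv-w|<c\big)\le2\,\mathbb P\Big(\exists(v,w,c)\in\mathcal A:\Big|\frac{|v|g}{\sqrt d}-w\Big|-\frac{h^\top v}{\sqrt d}<c\Big). \tag{6.1}
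$$

**Lemma 6.1.** *A profile that satisfies (2.3) with additive slack $\eta\le1$ has cost at least $V-C\eta$. If it consists of point masses, its cost is at least $V_0-C\eta$.*

*Proof.* Replacing $G$ by $-G$ if necessary, assume $\ell\ge0$. Multiply $f$ and $\hat s-\|s\|$ by factors in $[0,1]$ so that (2.3) holds. This moves $\hat m$ and $\hat s$ by $O(\eta)$ in $L^2$. Shift and rescale $\nu$ accordingly, using a two-point law where a zero variance must become positive. The constraints bound $\|\hat m\|$ and $\|\hat s\|$, so (2.2) shows that the cost changes by $O(\eta)$. ∎

**Lemma 6.2.** *For every $\eta>0$ there is $\gamma>0$ such that the following holds w.h.p. Let $W\succeq0$ have $W_{ii}\le R^2$ and $\|W\|_{\rm op}\le\gamma d$. Put $s_i^2=W_{ii}$, $\hat s_t^2=x_t^\top Wx_t$ and $\bar s^2=d^{-1}\sum_is_i^2$. Then*
$$
\Big(\sum_t(\hat s_t-\bar s)^2\Big)^{1/2}\le\frac1{\sqrt d}\sum_is_i+\eta\sqrt d. \tag{6.2}
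$$

*Proof.* Fix partitions $(I_j)$ of the coordinates and $(N_j)$ of the samples into at most $J+1$ classes, of sizes $d_j$ and $n_j$. For a unit vector $v$ and $w\in\mathbb R^n$, put
$$
\Phi(w)=\Big|\big(|w_{N_j}|-\sqrt{n_j/d}\big)_j\Big|,\qquad\Psi(v)=\sum_j\sqrt{d_j/d}\,|v_{I_j}| .
$$
The triangle and Cauchy–Schwarz inequalities give
$$
|g/\sqrt d-w|-h^\top v/\sqrt d\ge\Phi(w)-\Psi(v)-\Delta,
$$
where $\sqrt d\,\Delta=|(|g_{N_j}|-\sqrt{n_j})_j|+|(|h_{I_j}|-\sqrt{d_j})_j|$. We have $\mathbb E\Delta^2=O(J/d)$. By (6.1), for large $d$ and with probability at least $1/2$, all unit vectors $v$ satisfy $\Phi(Xv)\le\Psi(v)+d^{-1/4}$.

Extend this inequality homogeneously, substitute $v\sim N(0,W)$ and take $L^2$ norms over $v$. Apply the reverse triangle inequality on the left and the triangle inequality on the right. This gives $D(X)\le Rd^{1/4}$, where
$$
D(X)=\sup_W\Big\{\Big[\sum_j\Big(\big(\textstyle\sum_{N_j}\hat s_t^2\big)^{1/2}-\bar s\sqrt{n_j}\Big)^2\Big]^{1/2}-\displaystyle\frac1{\sqrt d}\sum_j\big(d_j\textstyle\sum_{I_j}s_i^2\big)^{1/2}\Big\}
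$$
and the supremum is over the matrices in the lemma.

As a function of $\sqrt dX$, the quantity $D$ is $\sqrt\gamma$-Lipschitz. Gaussian concentration about the median gives
$$
\mathbb P\big(D>Rd^{1/4}+\eta\sqrt d/2\big)\le e^{-\eta^2d/(8\gamma)} .
$$
For small $\gamma$, this survives a union bound over all $(J+1)^{n+d}$ pairs of partitions.

Given $W$, group the $s_i$ into intervals of length $R/J$. The last term in the definition of $D$ is then at most $d^{-1/2}\sum_is_i+R\sqrt d/J$. Group the $\hat s_t<\sqrt J$ into intervals of length $J^{-1/2}$, and put the others in one class. The square of the left side of (6.2) exceeds the square bracket by
$$
2\bar s\sum_j\Big[\big(n_j\textstyle\sum_{N_j}\hat s_t^2\big)^{1/2}-\sum_{N_j}\hat s_t\Big]\le\displaystyle\frac{2R}{\sqrt J}\Big(n+\sum_t\hat s_t^2\Big).
$$
Since $\sum_t\hat s_t^2\le\|X\|_{\rm op}^2R^2d$, it suffices to choose $J$ large before choosing $\gamma$. ∎

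*Proof of Proposition 3.1.* Condition on $\beta^*$, $Y^*=X\beta^*$ and $y$. Resample $X$ in the direction $\beta^*$ to obtain a Gaussian matrix $X'$ independent of these variables. For $m\in\mathbb R^d$, put $\alpha=m^\top\beta^*/|\beta^*|^2$ and $u=m-\alpha\beta^*$. Then $Xm=\alpha Y^*+X'u$.

Consider all arrays of laws $(\mu_i),(\nu_t)$ whose objective is below $(V-\varepsilon)d$ and whose standard deviations satisfy (6.2). Let $m,\hat m$ be their vectors of means. Let $\mathcal A$ consist of the corresponding triples $(u,\hat m-\alpha Y^*,\eta\sqrt d)$. This set does not depend on $X'$.

By Lemma 6.2, w.h.p. any counterexample to the proposition gives a triple in $\mathcal A$ with $X'u=\hat m-\alpha Y^*$. It therefore suffices to show that the event on the right of (6.1) has vanishing probability.

The empirical laws of $(h_i,\beta_i^*)$ and $(g_t,Y_t^*,y_t)$ converge in quadratic Wasserstein distance $W_2$ to the laws of $(G,B^*)$ and $(Z,Y^*,y)$. Couple uniformly random indices $i$ and $t$ with these limits, and attach the laws $\mu_i$ and $\nu_t$. This defines a profile, once the randomness of the coupling is included in $S$ and $\hat S$.

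On the event in question, the profile satisfies (2.3) with slack $\eta+o(1)$, and its cost is at most $V-\varepsilon+o(1)$. For small $\eta$ this contradicts Lemma 6.1. Restricting the argument to point masses proves the statement about $V_0$. ∎

### 6.2. Stable profiles

For a profile with $\sqrt\delta\|f\|=\ell>0$ and for $x\in[0,1]$, define
$$
\varphi(x)=\frac{\mathbb E[u(G,S)u(G',S)]}{\|u\|^2},\qquad\psi(x)=\frac{\mathbb E[f(Z,\hat S)f(Z',\hat S)]}{\|f\|^2}.
$$
Here $(G,G')$ and $(Z,Z')$ are standard normal pairs with correlation $x$. By Hermite expansion, both functions are continuous, nonnegative and nondecreasing, and both equal one at $x=1$.

Let $q$ be the least fixed point of $\psi\circ\varphi$. If $\sqrt\delta\|f\|=\ell=0$, set $q=1$. Call a feasible profile *stable* if $\sqrt\delta\|f\|=\ell$ and $q=1$.

**Lemma 6.3.** *Every feasible profile has the same cost as some stable profile.*

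*Proof.* First replace the argument $G$ of $\mu$ by $cG+\sqrt{1-c^2}\,G'$, and add the independent normal variable $G'$ to $S$. This multiplies $\ell$ by $c$ and changes nothing else in (2.3). We may therefore assume $\sqrt\delta\|f\|=\ell$. If $q=1$ we are done.

Otherwise put $\hat q=\varphi(q)$ and write
$$
G=\sqrt q\,G_1+\sqrt{1-q}\,G_2,\qquad Z=\sqrt{\hat q}\,Z_1+\sqrt{1-\hat q}\,Z_2 .
$$
Average $\mu$ over $G_2$ and $\nu$ over $Z_2$, and use $G_1,Z_1$ as the new Gaussian variables. The cost and $\alpha$ do not change. Marking new quantities with a tilde, we have
$$
\|\tilde u\|^2=\hat q\|u\|^2,\qquad\tilde f=\mathbb E[f\mid Z_1,\hat S],\qquad\|\tilde f\|^2=q\|f\|^2,\qquad\tilde\ell=\sqrt q\,\ell .
$$
The first constraint thus still holds with equality. If $q=0$, then $\tilde\ell=0$. If $q>0$, then $\tilde\psi(\tilde\varphi(x))=\psi(\varphi(qx))/q>x$ for all $x<1$. In both cases $\tilde q=1$.

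It remains to check the second constraint, which can be written as
$$
\delta\big(\|\hat s\|^2+\|s\|^2\big)\le(\mathbb Es)^2+2\delta\|s\|\,\mathbb E\hat s. \tag{6.3}
$$
The new variances are $s_1^2+s_2^2$ and $\hat s_1^2+\hat s_2^2$. Here $s_1^2,\hat s_1^2$ are the averaged old variances, while $s_2,\hat s_2$ are the conditional standard deviations of $m,\hat m$.

The pair $(s_1,\hat s_1)$ satisfies (6.3) by Jensen's inequality. For the second pair, note that $\|s_2\|=\sqrt{1-\hat q}\,\|u\|$. This is also the conditional standard deviation of $\|u\|Z$, so $|\hat s_2-\|s_2\||$ is at most the conditional standard deviation of $f$. Hence
$$
\sqrt\delta\,\big\|\hat s_2-\|s_2\|\big\|\le\sqrt{\delta(1-q)}\,\|f\|=\sqrt{1-q}\,\ell=\mathbb E[G_2m]\le\mathbb Es_2 .
$$

Finally, the left side of (6.3) is additive when variances are added. The right side is superadditive, by the Minkowski and Cauchy–Schwarz inequalities. The new profile therefore satisfies (6.3). ∎

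### 6.3. Constructing the design

We build $X$ in steps $j=0,1,\dots$. Step $j$ uses matrices $U_j,H_j$ with $d$ rows and $Z_j,F_j$ with $n$ rows. The matrices $U_j$ and $Z_j$ have equally many columns, as do $F_j$ and $H_j$.

Let $\tilde U_j$ and $\tilde F_j$ result from Gram–Schmidt orthonormalization in order of $j$, completed arbitrarily if the rank is deficient. Let $P_j$ and $Q_j$ project onto the spans of the $\tilde U_l$ and of the $\tilde F_l$ with $l\le j$. Let $P,Q$ be the final projections, and set $Q_{-1}=0$. With an independent standard Gaussian matrix $X_0$, define

$$
\sqrt d\,X=\sum_j(I-Q_{j-1})Z_j\tilde U_j^\top+\sum_j\tilde F_jH_j^\top(I-P_j)+(I-Q)X_0(I-P). \tag{6.4}
$$

Put $C_0=2+\sqrt\delta$.

**Lemma 6.4.** *(a) Suppose the $Z_j,H_j$ are independent standard Gaussian matrices, independent of some side information. Suppose $U_j$ depends only on the side information and the earlier steps, and $F_j$ only on these and $Z_j$. Then $X$ has independent $N(0,1/d)$ entries and is independent of the side information.*

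*(b) Suppose $\|X\|_{\rm op}\le C_0$ and the $Z_l,H_l$ with $l\le j$ have operator norm $O(\sqrt d)$. Let $U,F$ concatenate the blocks through step $j$. Suppose that $U^\top U/d-I$, $F^\top F/n-I$ and $F_l^\top Z_j/n$ for $l<j$ have operator norm at most a small $\iota$. Then*
$$
XU_j=Z_j+\delta^{-1/2}\sum_{l<j}F_l\,\frac{H_l^\top U_j}d+E_j,\qquad\|E_j\|_{\rm op}\le C_j(\iota+o(1))\sqrt d. \tag{6.5}
$$

*Proof.* Before step $j$, the unused part of matrix space consists of the matrices $(I-Q_{j-1})\,\cdot\,(I-P_{j-1})$. The two terms of step $j$ are standard Gaussian on mutually orthogonal subspaces of it, each determined before its Gaussian is drawn. The rest of the unused part is $(I-Q_j)\,\cdot\,(I-P_j)$. Backward induction on $j$ proves (a).

For (b), multiply (6.4) by $\tilde U_j$:
$$
\sqrt d\,X\tilde U_j=(I-Q_{j-1})Z_j+\sum_{l<j}\tilde F_lH_l^\top\tilde U_j .
$$
The assumptions make $\tilde U_j-U_j/\sqrt d$, $\tilde F_l-F_l/\sqrt n$ and $Q_{j-1}Z_j/\sqrt d$ of order $\iota$ in operator norm. ∎

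The next lemma realizes the means of a profile. It is a form of approximate message passing.

**Lemma 6.5.** *Let a profile satisfy $\sqrt\delta\|f\|=\ell$, and let $\eta>0$. There is a fixed number of steps, each with blocks of at most one column and satisfying Lemma 6.4(a), with the following properties.*

*The coordinates receive independent copies of $(G,S)$ with $B^*=b_i$. The samples receive independent copies of $(Z,\hat S)$ with $(Y^*,y)=(x_t^\top\beta^*,y_t)$. Whatever the later steps are, w.h.p. either $\|X\|_{\rm op}>C_0$ or the resulting vectors $m,\hat m$ satisfy*
$$
|Xm-\hat m|^2/n\le2(1-q)\|f\|^2+\eta^2 .
$$

*Proof.* We define scalar random variables and use independent copies of them as the rows of the blocks. Take $S$ and independent standard normals $G_1,H_1,H_2,\dots$. Take independent standard normals $Z_0,Z_1,\dots$, and generate $\hat S$ from $Y^*=rZ_0$ and extra randomness.

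Set $U_0=B^*/r$, and leave $F_0,H_0$ empty. Then (6.4) gives $X\beta^*=rZ_0$ exactly.

Suppose first that $\ell>0$. For $j\ge1$, put $u_j=u(G_j,S)$. Let $U_j$ be the next element in the $L^2$ Gram–Schmidt orthonormalization of $U_0,u_1,u_2,\dots$. Put
$$
Z^{(j)}=\|u\|^{-1}\sum_{l=1}^j\mathbb E[u_jU_l]\,Z_l,\qquad f_j=f(Z^{(j)},\hat S).
$$
Let $F_j$ be the next element in the orthonormalization of $f_1,f_2,\dots$, and put
$$
G_{j+1}=\|f\|^{-1}\sum_{l=1}^j\mathbb E[f_jF_l]\,H_l .
$$
If a Gram–Schmidt residual vanishes, use a fresh independent standard normal variable in its place.

Each $G_j$ is standard normal and independent of $S$. Since $\mathbb E[u_jU_0]=0$, each $Z^{(j)}$ is standard normal and independent of $\hat S$. The correlations $q_j=\mathbb E[G_jG_{j+1}]$ satisfy $q_1=0$ and $q_{j+1}=\psi(\varphi(q_j))$, so $q_j\uparrow q$.

By the law of large numbers, (6.5) holds with $\iota=o(1)$, and empirical inner products may be replaced by expectations. We have $\mathbb E[H_lU_j]=0$ for $l\ge j$. For $l<j$, joint normality gives
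$$
\mathbb E[H_lu_j]=\ell\,\mathbb E[H_lG_j]=\ell\,\mathbb E[F_lf_{j-1}]/\|f\| .
$$
Expand $u_j$ in $U_1,\dots,U_j$ and use $\ell=\sqrt\delta\|f\|$. For $j\ge2$ this yields
$$
Xu_j=\|u\|Z^{(j)}+f_{j-1}+o(\sqrt d).
$$

Take $m=u_j+\alpha b$ and $\hat m=\alpha Y^*+\|u\|Z^{(j)}+f_j$. Then $|Xm-\hat m|^2/n\to\|f_j-f_{j-1}\|^2=2(1-q_j)\|f\|^2$, and it suffices to choose $j$ large.

If $\ell=0$, then $f=0$. We stop at $j=1$ with $Z^{(1)}=Z_1$. ∎

We now add the fluctuations.

**Proposition 6.6.** *For every small $\eta>0$ there are finitely many finitely supported laws of positive variance, called types, with the following property. Fix a sub-Gaussian constant $K_0$. For every sufficiently small $\theta>0$, put $k=\lfloor\theta d\rfloor$. Then there is a polynomial-time procedure with two stages.*

*The first stage draws $\beta^*$, $y$, a type $\mu_i$ on $K$ for each coordinate, and a type $\nu_t$ for each sample. Let $m,s,\hat m,\hat s$ be the vectors of their means and standard deviations. The $\mu_i$ are i.i.d., as are the pairs $(\nu_t,y_t)$. W.h.p.,*
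$$
\sum_t\int\rho(z,y_t)\,\nu_t(dz)+\sum_i\int p\,d\mu_i\le(V+C\eta)d. \tag{6.6}
$$

*The second stage receives $A\in\mathbb R^{d\times k}$ and $\hat A\in\mathbb R^{n\times k}$ and outputs $X$.*

*(a) If $A,\hat A$ are independent standard Gaussian matrices, independent of the first stage, then $(X,y)$ has the law of Section 2.*

*(b) Suppose that, given the first stage, their rows are independent, centered, isotropic and $K_0$-sub-Gaussian. Then w.h.p. either $\|X\|_{\rm op}>C_0$ or*
$$
|Xm-\hat m|\le C\eta\sqrt d,\qquad\|X\operatorname{diag}(s)A-\operatorname{diag}(\hat s)\hat A\|_{\rm op}\le C\eta\sqrt d. \tag{6.7}
$$

*Proof.* Choose a stable profile of cost at most $V+\eta$, and run the steps of Lemma 6.5.

Approximate $\mu$ and $\nu$ by functions with finitely many values, each a finitely supported law. We require root mean square $W_2$ error at most $\eta$, and error at most $\eta$ in $\mathbb E\int p\,d\mu$. The latter is possible because $K$ has a finite partition on whose parts both $z$ and $p(z)$ are nearly constant. This gives (6.6) and the first part of (6.7).

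From now on $s,\hat s$ refer to the types, both as random variables and as vectors. They satisfy the second constraint of (2.3) with slack $C\eta$. After a small perturbation, all variances are positive and $e=\hat s-\|s\|$ is not identically zero. Put
$$
\kappa=\min\{1,\sqrt\delta\|e\|/\mathbb Es\},\qquad c=\frac{\kappa\,\mathbb Es}{\sqrt\delta\|e\|} .
$$
Then $0<c\le1$ and $(1-c)\|e\|\le C\eta$.

Append $L=\lceil\eta^{-2}\rceil$ steps with $k$ columns each, renumbered $1,\dots,L$. With additional $d\times k$ matrices $H_j'$, define
$$
A_1=H_1',\qquad A_j=\kappa H_{j-1}+\sqrt{1-\kappa^2}\,H_j'\quad(j\ge2),
$$
$$
U_j=\operatorname{diag}(s)A_j/\|s\|,\qquad F_j=\operatorname{diag}(e)Z_j/\|e\| .
$$
Draw the blocks $H_j,H_j',Z_j$ from the conditional law of independent standard Gaussian matrices given
$$
L^{-1/2}\sum_jA_j=A,\qquad L^{-1/2}\sum_jZ_j=\hat A .
$$
Both sums are linear combinations of the blocks with unit coefficient vectors. Under (a), all blocks are therefore independent standard Gaussians, and Lemma 6.4(a) applies.

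Under (b), concatenate the blocks on each side. Given the first stage, the resulting rows are independent, centered, isotropic and sub-Gaussian. We use the standard covariance bound: for $N$ such rows in dimension $k'\le N$, the empirical second moment matrix is within $O(\sqrt{k'/N})$ of the identity in operator norm, with probability at least $1-2e^{-k'}$ [Vershynin (2018), Theorem 4.6.1]. We apply it separately to the rows of each type. Also, for a fixed vector $v$, the product of $v^\top$ with a block has norm $O(|v|\sqrt k)$ w.h.p. This controls all inner products with the first-stage columns.

It follows that Lemma 6.4(b) holds with $\iota=O(\sqrt\theta)$, where the constant may depend on $\eta$, $K_0$ and the types. To the same accuracy, for $l<j$ the matrix $H_l^\top U_j/d$ vanishes, except that
$$
H_{j-1}^\top U_j/d\approx(\kappa\,\mathbb Es/\|s\|)\,I .
$$
Thus (6.5) becomes
$$
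X\operatorname{diag}(s)A_j=\|s\|Z_j+c\operatorname{diag}(e)Z_{j-1}+O(\sqrt{\theta d}),
$$
with the second term absent for $j=1$. Summing over $j$ gives
$$
X\operatorname{diag}(s)A-\operatorname{diag}(\hat s)\hat A=-(1-c)\operatorname{diag}(e)\hat A-cL^{-1/2}\operatorname{diag}(e)Z_L+O(\sqrt{\theta d}).
$$
For small $\theta$, the matrices $\operatorname{diag}(e)\hat A$ and $\operatorname{diag}(e)Z_L$ have operator norm at most $2\|e\|\sqrt n$. Since $\|e\|\le C$, this proves (6.7). ∎

### 6.4. Proof of Theorem 3.3

Generate the data by Proposition 6.6(a). W.h.p. $\|X\|_{\rm op}\le C_0$, so (6.6) and (6.7) hold. Put $\Gamma=\operatorname{diag}(s)A/\sqrt k$. W.h.p., the rows of $A/\sqrt k$ and $\hat A/\sqrt k$ have norm $1+o(1)$ uniformly, and
$$
\|\Gamma\|_{\rm op}^2\le C/\theta,\qquad\|X\Gamma-\operatorname{diag}(\hat s)\hat A/\sqrt k\|_F\le C\eta\sqrt d .
$$

Consider any cover as in the theorem. Some cell, described by $(A_i),U,\mathcal P$, has probability at least $e^{-cd}$ under the product law $\bigotimes_i\mu_i$. Condition this law on the cell. Let $\mu_i'$ be the resulting marginals and $m'$ the resulting mean. Convexity gives $Um'\in\mathcal P$.

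Superadditivity of relative entropy with respect to a product law gives $\sum_i\mathrm{KL}(\mu_i'\|\mu_i)\le cd$. By Pinsker's inequality, the set $I$ of coordinates where the total variation distance exceeds $c^{1/4}$ has at most $c^{1/4}d$ elements. For small $c$, we therefore have $|m'-m|\le\eta\sqrt d$. Moreover, for $i\notin I$, the standard deviation of $\mu_i'$ is at least $(1-\eta/2)s_i$.

Let $\Pi$ project onto the vectors $a\in\mathbb R^k$ with $U\Gamma a=0$ and $(\Gamma a)_i=0$ for all $i\in I$. Put $\Gamma'=(1-\eta)\Gamma\Pi$ and $W=\Gamma'\Gamma'^\top$. The codimension of the range of $\Pi$ is at most $(c+c^{1/4})d$. Taking $c$ small in terms of $\eta$ and $\theta$ gives $\|\Gamma'-\Gamma\|_F\le C\eta\sqrt d$. By construction, $UWU^\top=0$ and $W_{ii}\le\operatorname{Var}(\mu_i')$ for every $i$.

Contract each $\mu_i'$ toward its mean until its variance is $W_{ii}$. It remains supported on $A_i$. Shift and rescale each $\nu_t$ to have mean $x_t^\top m'$ and variance $x_t^\top Wx_t$. The result is a relaxed point admissible for the cell.

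Its laws differ from the types by $O(\eta)$ in root mean square $W_2$ distance. By (6.6), (2.2) and the uniform continuity of $p$, its objective is at most $(V+\varepsilon)d$ when $\eta$ is small. ∎

### 6.5. Proof of Theorem 3.4

Suppose a polynomial-time certifier certifies $V+\varepsilon$. Take the types of Proposition 6.6 for a small $\eta$.

For type $j$, let $\zeta^j$ have that law standardized to mean zero and variance one. Let $g_j$ be the density of $\sqrt{1-\eta^2}\,\zeta^j+\eta G$, with $G$ independent of $\zeta^j$. This is a finite mixture of normal densities of variance $\eta^2<1$, so its ratio to the standard normal density $\phi$ is bounded. For a small constant $c$, put
$$
\pi_j=c\,g_j/\phi\quad(j\ge1),\qquad\pi_0=1-\sum_{j\ge1}\pi_j\ge\tfrac12 .
$$
Each $g_j$ has mean zero and variance one, so these functions meet the conditions of Hypothesis H.

We construct a test that uses $\lceil2(n+d)/c\rceil=O(k)$ pairs $(w,\tau)$. W.h.p. each label occurs at least $n+d$ times. Run the first stage of Proposition 6.6. Fill each row of $A$ and $\hat A$ with an unused vector $w$ whose label is the type of that row. Run the second stage. Declare dependence if $\|X\|_{\rm op}>C_0$ or if the certifier's output is less than $(V+\varepsilon)d$.

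If the labels are independent of the vectors, Proposition 6.6(a) applies. The test then declares independence w.h.p.

In the other case, condition on $a$ and the labels. A row of type $j$ is standard Gaussian on $a^\perp$, and its component along $a$ is independent of that part and has density $g_j$. Proposition 6.6(b) thus applies, with $K_0$ depending only on the types. We may write
$$
Aa=\sqrt{1-\eta^2}\,\zeta+\eta g,\qquad\hat Aa=\sqrt{1-\eta^2}\,\hat\zeta+\eta\hat g .
$$
Here $g,\hat g$ are standard Gaussian, and the entries of $\zeta,\hat\zeta$ are independent draws from the standardized types. Put
$$
\beta=m+\operatorname{diag}(s)\zeta,\qquad T=\hat m+\operatorname{diag}(\hat s)\hat\zeta .
$$
Then $\beta_i\sim\mu_i$ and $T_t\sim\nu_t$. In particular, $\beta\in K^d$.

W.h.p., either $\|X\|_{\rm op}>C_0$ or (6.7) gives $|X\beta-T|\le C\eta\sqrt d$. In the latter case, (2.2), (6.6) and the law of large numbers give $\mathcal L(\beta)\le(V+C\eta)d$. When $C\eta<\varepsilon$, validity forces the certifier's output below $(V+\varepsilon)d$. The test therefore declares dependence w.h.p., contradicting Hypothesis H. ∎

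### 6.6. Proof of Corollary 4.1

The second assertion follows from Proposition 3.1 and Theorem 3.4.

For the first, suppose $V=V_0$. Take a point-mass $\mu$ with $\ell\ge0$ whose value in (4.1) is at most $V+\varepsilon$. Since $\delta\ge1$, we have $\ell<\sqrt\delta\,\omega$. The optimal $\nu$ is then the point mass with
$$
f=\frac{\ell}{\sqrt\delta\,\omega}\big(y-\alpha Y^*-\|u\|Z\big).
$$
If $\ell=0$, Lemma 6.5 applies with $q=1$. Otherwise $\psi(x)=1-(1-x)\|u\|^2/\omega^2$.

Average $\mu$ over $G_2$ as in Lemma 6.3, and let $s$ be the standard deviation of the averaged law. The fixed point equation gives $\|s\|^2=(1-q)\omega^2$. Write $\mathbb Es=\sqrt{1-q}\,\ell+\Delta$, where $\Delta\ge0$.

After averaging, the first term of (4.1) is $q(\sqrt\delta\omega-\ell)^2/2$. The second is $D^2/2$, where
$$
D=\sqrt\delta\|s\|-\mathbb Es\ge0,\qquad D+\Delta=\sqrt{1-q}\,(\sqrt\delta\omega-\ell).
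$$
The value has thus decreased by at least $\Delta^2/2$. It cannot fall below $V$, so $\Delta^2\le2\varepsilon$.

Let $\tilde m=\mathbb E[m\mid G_1,S]$. Conditionally on $(G_1,S)$,
$$
2s\big(s-\mathbb E[G_2m]\big)=\mathbb E(m-\tilde m-sG_2)^2\ge\mathbb E(s|G_2|-2R)_+^2 .
$$
Since $s\le R$, it follows that $2R\Delta\ge\mathbb E(s|G_2|-2R)_+^2$. As $\varepsilon\to0$, this forces $\|s\|\to0$, and hence $1-q\le\|s\|^2/\sigma^2\to0$.

Apply Lemma 6.5 to the original point-mass profile. It produces a point of $K^d$ whose objective is w.h.p. at most $(V+\varepsilon')d$, where $\varepsilon'\to0$ as $\varepsilon\to0$. Proposition 3.1 gives the matching lower bound. ∎
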